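# The Approximation Threshold of Joint Base Station Association and Beamforming

Claude

*Autonomous unpublished manuscript*

**Abstract.** Max-min fair joint base station (BS) association and beamforming is polynomial time solvable in the uplink when users have one antenna. In the downlink it is NP-hard, and it has been open how closely the optimum can be approached. We determine this up to a constant factor for quasi-polynomial time algorithms. For $N$ BSs with individual power budgets and single-antenna users, we give a deterministic algorithm with approximation ratio $O(\log N/(\log\log N)^2)$, whatever the numbers of users and BS antennas. We prove that this ratio is optimal, already for SISO networks, unless NP has quasi-polynomial time algorithms. In polynomial time the same method gives ratio $O(N^\epsilon)$ for every fixed $\epsilon>0$. Finally, with two antennas per user, both the uplink and the downlink problem are NP-hard to approximate even within exponentially large factors.

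## I. Introduction

In a dense heterogeneous network, a user is within reach of many BSs. The choice of its serving BS changes both the load of that BS and the interference seen elsewhere. Association therefore has to be designed together with powers and beamformers. A standard objective is the minimum signal to interference plus noise ratio (SINR).

The uplink (UL) is well understood when users have one antenna. Fixed point methods for meeting SINR targets go back to [3], [4], and were extended to receive beamforming in [5]. Liu, Sun, Luo and Li [1] proved that the max-min problem is polynomial time solvable for SISO and SIMO networks. Their complexity table leaves the UL MISO and UL MIMO cases open. For MIMO networks with a fixed association, NP-hardness results are known, see [9].

The downlink (DL) behaves differently. Under a total power budget it reduces to the uplink by duality. Under per-BS budgets, Sun, Hong and Luo [2] proved it NP-hard. Relaxations and two-stage methods for this problem appear in [2], [6], [7], and pricing methods for a related utility appear in [8]. Scaling down the sum-power solution of [2] gives approximation ratio $N$. We know of no better worst-case guarantee for general channels, and of no super-constant lower bound.

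This leaves a basic question: how much of the optimal SINR can an efficient algorithm guarantee? Let logarithms be to base 2, and put
$$\rho(N)=\frac{\log N}{(\log\log N)^2},\qquad N\ge16 .$$
Our contributions are the following.

1. For DL SISO and MISO networks we give a deterministic $O(\rho(N))$-approximation in quasi-polynomial time, and an $O(N^\epsilon)$-approximation in polynomial time (Theorem 1).
2. We prove a matching $\Omega(\rho(N))$ lower bound, assuming that NP has no quasi-polynomial time algorithms (Theorem 2). For the max-min rate, the best additive guarantee is thus $\log\log N-2\log\log\log N\pm O(1)$ bits per channel use.
3. With two antennas per user, we show that the problem is inapproximable in both directions (Theorem 3). This settles the two open entries in the table of [1].

**Table I. Approximability of the joint design problem (max-min SINR)**

| Multiple antennas at | UL | DL |
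|---|---|---|
| neither end | Polynomial [1] | $\Theta(\rho(N))$ (Theorems 1, 2) |
| BSs only | Polynomial [1] | $\Theta(\rho(N))$ (Theorems 1, 2) |
| users only | Inapproximable (Theorem 3) | Inapproximable (Theorem 3) |
| both ends | Inapproximable (Theorem 3) | Inapproximable (Theorem 3) |

The entries $\Theta(\rho(N))$ refer to quasi-polynomial time algorithms.

Several of our tools have precedents. Relaxations indexed by short paths were used for max-min allocation in [10], [11]. Bamas, Li and Rohwedder [12] use such a relaxation to get polylogarithmic ratios for dynamic programs with packing constraints. Their model allows different occurrences of a subproblem to be solved differently. Here a user must answer all the interference it receives with a single BS and a single beamformer, and interference circulates around cycles. We handle this by adding one coordinate per user to the relaxation and by rounding with a doubling rule.

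The $\ell_p$ potential comes from online load balancing [13], and the factor $p/\log p$ is the one in Rosenthal's inequality [14]. The last rounding step is that of [15]. Our lower bound starts from a congestion gap of the kind known from [16]–[18], and composes it recursively in the spirit of [19].

Section II gives the model. Section III presents the algorithm and Section IV the lower bound. Section V treats multi-antenna users, and Section VI concludes.

## II. System Overview

Consider a downlink with $N$ BSs and $K$ single-antenna users. BS $n$ has $M_n\ge1$ antennas and power budget $\bar P_n$. Its channel to user $k$ is $h_{nk}\in\mathbb C^{M_n}$. User $k$ is served by one BS $a_k$ with beamformer $w_k$. The problem is
$$
\text{(P)}:\quad \gamma^*=\max_{a,w}\ \min_k\ \frac{|h_{a_kk}^Hw_k|^2}{\sigma_k^2+\sum_{j\ne k}|h_{a_jk}^Hw_j|^2}
\quad\text{s.t.}\quad \sum_{k:\,a_k=n}\|w_k\|^2\le\bar P_n\ \ \forall n .
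$$
The data have rational real and imaginary parts, and $L$ is the input length. An algorithm has *ratio* $\kappa$ if it returns a feasible point with minimum SINR at least $\gamma^*/\kappa$. *Quasi-polynomial time* means time $2^{(\log L)^{O(1)}}$.

Round each $\sigma_k^2$ up and each $\bar P_n$ down to a power of 4. This costs a factor of at most 16. After rescaling the channels we may therefore assume $\sigma_k^2=\bar P_n=1$. We also assume that $N\ge16$, adding BSs with zero channels if necessary, and that every user has a nonzero channel.

Fix a target $\gamma>0$. An *action* of user $k$ is a pair $(n,W)$ with $W\succeq0$ and $h_{nk}^HWh_{nk}\ge\gamma$. It meets the target against one unit of noise and interference. Its *power vector* and *leakages* are
$$c=\operatorname{tr}(W)\,e_n,\qquad v_j=h_{nj}^HWh_{nj}\ \ (j\ne k),\qquad v_k=0 ,$$
where $e_n$ is the unit vector of BS $n$. When each user $k$ has chosen an action, we write $c_k$ and $v_{kj}$. Vector inequalities are coordinatewise.

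**Lemma 1.** (a) If $\gamma\le\gamma^*$, there are actions $(a_k^*,W_k^*)$ and numbers $x_k^*\ge1$ with
$$x_j^*=1+\sum_kx_k^*v_{kj}^*\quad\forall j,\qquad \sum_kx_k^*c_k^*\le\mathbf 1. \tag{1}$$
(b) Suppose that actions $(a_k,W_k)$ and positive numbers $x_k,\lambda$ satisfy
$$x_j\ge1+\lambda\sum_kx_kv_{kj}\quad\forall j,\qquad \lambda\sum_kx_kc_k\le\mathbf 1. \tag{2}$$
Then one can compute a rational feasible point of (P) with minimum SINR at least $\lambda\gamma/4$.

*Proof.* (a) In an optimal solution, let $x_k^*$ be the noise plus interference at user $k$, and let $W_k^*=w_kw_k^H/x_k^*$.

(b) Put $Q=\lambda x_kW_k$, $h=h_{a_kk}$ and $w_k=Qh/\sqrt{h^HQh}$. The Cauchy–Schwarz inequality gives $w_kw_k^H\preceq Q$. So the budgets hold, and the noise plus interference at user $j$ is at most $x_j$. The signal power of user $k$ is $h^HQh\ge\lambda x_k\gamma$. Scaling each $w_k$ by a suitable factor in $[1/2,1]$ makes it rational. ∎

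## III. An Approximation Algorithm for DL SISO and MISO Networks

**Theorem 1.** Problem (P) has deterministic algorithms with

(i) ratio $O(\rho(N))$ and running time $(KN)^{O(\log N)}L^{O(1)}$;

(ii) for every fixed $\epsilon\in(0,1)$, ratio $O(N^\epsilon)$ and running time $(KN)^{O(1/\epsilon)}L^{O(1)}$.

Interference at a user forces its BS to raise its power. This creates interference at other users, and the process repeats. We follow this cascade for $D$ steps with a convex program, and use an uplink solution for the rest. We then round the result.

### A. Plan Systems

Fix an integer $p\ge2$ and a rational $\beta\in(0,1/8]$. We work in $\mathbb R^{N+K}$, with one coordinate per BS and one per user. The unit vector of user $k$ is $\hat e_k$. Power vectors have zero user coordinates.

A *plan system* is a finite set $\Pi=\Pi_1\sqcup\dots\sqcup\Pi_K$ of *plans*. A plan $\pi\in\Pi_k$ has:

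- an action of user $k$, with power vector $c_\pi$ and leakages $v_{\pi j}$;
- a *load* $z_\pi\in\mathbb R_+^{N+K}$;
- an initial weight $s_\pi\ge0$ and successor weights $t_{\pi\pi'}\ge0$ for $\pi'\in\Pi$.

Writing $y_\pi=c_\pi+\sum_{\pi'}t_{\pi\pi'}z_{\pi'}$, we require for all $k$, $j$ and $\pi\in\Pi_k$ that
$$
\text{(A1)}\ \sum_{\pi'\in\Pi_k}s_{\pi'}\ge1,\qquad
\text{(A2)}\ \sum_{\pi'\in\Pi_j}t_{\pi\pi'}\ge\beta v_{\pi j},\qquad
\text{(A3)}\ z_\pi\ge y_\pi+\|y_\pi\|_p\,\hat e_k .
$$
The *cost* of the system is $\|\sum_\pi s_\pi z_\pi\|_p$.

A plan says how user $k$ answers one unit of interference, and how the resulting leakage, discounted by $\beta$, is answered in turn. The last term of (A3) charges user $k$ for the size of the whole response. This charge will let us commit all of the user's interference to one plan.

### B. An Uplink Fixed Point Iteration

**Lemma 2.** Let $\gamma\le\gamma^*$. In polynomial time one can compute, for every user $k$, an action with data $c_k^0,v_{kj}^0$ and a vector $z_k^0\ge0$ such that $y_k^0=c_k^0+\beta\sum_jv_{kj}^0z_j^0$ satisfies
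$$z_k^0\ge y_k^0+\|y_k^0\|_p\,\hat e_k,\qquad\text{and}\qquad \sum_kx_k^*\|z_k^0\|_1\le8N .$$

*Proof.* Let $V^*=(v_{kj}^*)$. By (1), $x^{*T}V^*\le x^{*T}$, so $V^*$ has spectral radius at most 1. Hence the system
$$q_k^*=\|c_k^*\|_1+\tfrac12\sum_jv_{kj}^*q_j^*$$
has a nonnegative solution. Multiplying by $x_k^*$ and summing gives $x^{*T}q^*\le2N$.

For $q\ge0$, let $T_k(q)$ be the minimum of $\|c\|_1+\frac14\sum_jv_jq_j$ over the actions of user $k$. Then
$$T_k(q)=\min_{n:\,h_{nk}\ne0}\frac{\gamma}{h_{nk}^HA_{nk}^{-1}h_{nk}},\qquad A_{nk}=I+\tfrac14\sum_{j\ne k}q_jh_{nj}h_{nj}^H .$$
The minimum is attained by $W=\gamma uu^H/(h_{nk}^Hu)^2$ with $u=A_{nk}^{-1}h_{nk}$. Up to scaling, $T_k$ is the UL SIMO interference function of [1].

Start from $q_k=T_k(0)$, which lies in $(0,q_k^*]$. While some user has $q_k<T_k(q)$, double $q_k$. If $q\le2q^*$, the optimal action shows that $T_k(q)\le q_k^*$. So $q\le2q^*$ holds throughout. In particular $q_k\le4N$, and the loop stops after polynomially many steps. The minimizing actions then satisfy
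$$q_k\ge\|c_k^0\|_1+\tfrac14\sum_jv_{kj}^0q_j. \tag{3}$$

By (3), the matrix $\beta V^0$ has spectral radius at most $1/2$. So the system
$$z_k^0=c_k^0+q_k\hat e_k+\beta\sum_jv_{kj}^0z_j^0$$
has a unique solution, and it is nonnegative. The vector $\zeta=(\|z_k^0\|_1)_k$ solves $(I-\beta V^0)\zeta=(\|c_k^0\|_1+q_k)_k$. By (3) and $\beta\le1/8$, the right side is at most $(I-\beta V^0)\,2q$. Hence $\zeta\le2q$.

It follows that $\|y_k^0\|_p\le\|y_k^0\|_1=\zeta_k-q_k\le q_k$, which is the first claim. The second follows from $x^{*T}\zeta\le4x^{*T}q^*\le8N$. ∎

**Remark 1.** We use doubling because the normalized fixed point iteration of [1] is not a polynomial time algorithm, a question left open there. Take one BS and two users, with unit noise, unit budgets and both gains equal to $g$. The iterates have the form $(1,\theta)$ or $(\theta,1)$ with $\theta\le1$, and their minimum SINR is $\theta$ times the optimum. Each iteration divides $1-\theta$ by $1+1/g$. Starting from $\theta=1/2$, we still have $\theta<3/4$ after $g/2$ iterations, while the input length is $O(\log g)$.

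### C. A Convex Relaxation

**Lemma 3.** Let $\gamma\le\gamma^*$, and let the integer $D$ satisfy $(2\beta)^D\le1/(8N)$. A rational plan system of cost at most $8N^{1/p}$ can be computed in time polynomial in $(KN)^D$, $L$, $p$ and the lengths of $\beta$ and $\gamma$.

*Proof.* A *path* is a sequence $\pi=((k_1,n_1),\dots,(k_d,n_d))$ with $1\le d\le D$, $h_{n_ik_i}\ne0$ and $k_{i+1}\ne k_i$. Write $|\pi|=d$. The *children* of $\pi$ are the paths that extend it by one pair.

For a path $\pi$ ending in $(k,n)$, introduce a variable $Q_\pi\succeq0$ of order $M_n$, and set
$$\mu_\pi=h_{nk}^HQ_\pi h_{nk}/\gamma,\qquad I_{\pi j}=h_{nj}^HQ_\pi h_{nj}\quad(j\ne k).$$
Define recursively
$$
Y_\pi=\operatorname{tr}(Q_\pi)e_n+
\begin{cases}\sum_{\pi'\text{ child of }\pi}Z_{\pi'},&|\pi|<D,\\[2pt] \beta\sum_{j\ne k}I_{\pi j}z_j^0,&|\pi|=D,\end{cases}
\qquad Z_\pi=Y_\pi+\|Y_\pi\|_p\,\hat e_k .
$$
By induction, every coordinate of $Z_\pi$ is a nonnegative convex function of the variables. So the following program is convex:
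$$
\begin{aligned}
\text{(R)}:\quad\min\ &\Big\|\sum_{|\pi|=1}Z_\pi\Big\|_p\\
\text{s.t. }&\textstyle\sum_n\mu_{(k,n)}\ge1&&\text{for all }k,\\
&\textstyle\sum_n\mu_{\pi,(j,n)}\ge\beta I_{\pi j}&&\text{for }|\pi|<D\text{ and }j\text{ not the last user of }\pi .
\end{aligned}
$$

*The value of (R) is at most $4N^{1/p}$.* If $n_i=a^*_{k_i}$ for all $i$, put
$$Q_\pi=\omega_\pi W_{k_d}^*,\qquad \omega_\pi=\prod_{i<d}\beta v^*_{k_ik_{i+1}} .$$
Put $Q_\pi=0$ for all other paths. On the paths of the first kind $\mu_\pi\ge\omega_\pi$, so this point is feasible. On these paths, homogeneity gives $Z_\pi=\omega_\pi z_{k_d}^{(d)}$, where $z_k^{(D+1)}=z_k^0$ and
$$y_k^{(d)}=c_k^*+\beta\sum_jv_{kj}^*z_j^{(d+1)},\qquad z_k^{(d)}=y_k^{(d)}+\|y_k^{(d)}\|_p\,\hat e_k .$$

Let $b_d=\|\sum_kx_k^*z_k^{(d)}\|_p$. By (1),
$$\Big\|\sum_kx_k^*y_k^{(d)}\Big\|_p\le N^{1/p}+\beta b_{d+1}.$$
The vectors $y_k^{(d)}$ are nonnegative, and $p$-th powers are superadditive. Therefore
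$$\Big\|\sum_kx_k^*\|y_k^{(d)}\|_p\,\hat e_k\Big\|_p=\Big(\sum_k\|x_k^*y_k^{(d)}\|_p^p\Big)^{1/p}\le\Big\|\sum_kx_k^*y_k^{(d)}\Big\|_p .$$
Thus $b_d\le2N^{1/p}+2\beta b_{d+1}$. Lemma 2 gives $b_{D+1}\le8N$, so $b_1\le\frac83N^{1/p}+1\le4N^{1/p}$. Since $x^*\ge\mathbf 1$, the objective at this point is at most $b_1$.

*From (R) to a plan system.* The ellipsoid method gives a rational feasible point of value at most $5N^{1/p}$ (Appendix A). When evaluating the recursion at this point, round each norm $\|Y_\pi\|_p$ up to a rational number, by a factor of at most $1+1/(3D)$. The objective stays below $5e^{1/3}N^{1/p}<8N^{1/p}$.

We use two kinds of plans.

- For each user $k$, a *tail plan* has the action from Lemma 2 and load $z_k^0$. Its successor weight on the tail plan of $j$ is $\beta v_{kj}^0$.
- Each path $\pi$ with $\mu_\pi>0$, ending in $(k,n)$, is a plan of user $k$ with action $(n,Q_\pi/\mu_\pi)$ and load $Z_\pi/\mu_\pi$. If $|\pi|<D$, its successor weight on a child $\pi'$ is $\mu_{\pi'}/\mu_\pi$. If $|\pi|=D$, its successor weight on the tail plan of $j\ne k$ is $\beta I_{\pi j}/\mu_\pi$.

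Put $s_\pi=\mu_\pi$ for paths of length one, and let all other weights be zero. Conditions (A1) and (A2) follow from the constraints of (R) and the choice of weights. Condition (A3) holds for tail plans by Lemma 2, and for paths because $y_\pi\le Y_\pi/\mu_\pi$. The cost is at most the objective. ∎

### D. A Deterministic Rounding Algorithm

Put
$$\alpha=\lceil200p/\ln p\rceil,\qquad R=\lceil p^{1/4}\rceil,\qquad \Phi(A)=\|A\|_p^p .$$
Since $\ln p\le4p^{1/4}$, we have $\alpha\ge16R\sqrt p$. Also $R\le p$.

**Lemma 4.** Given a rational plan system of cost $C$, one can compute numbers $x_k>0$ and plans $\pi_k\in\Pi_k$ with
$$x_j\ge1+\frac\beta\alpha\sum_kx_kv_{\pi_kj}\quad\forall j,\qquad \sum_kx_kc_{\pi_k}\le\Big(\frac\alpha R+8\Big)C\,\mathbf 1 .$$
The running time is polynomial in $p$ and the length of the system.

The algorithm in Table II maintains a pending weight $f_\pi$ for each plan, a level $x_k$ and a list for each user, and a committed power vector $g$. We write
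$$F_k=\sum_{\pi\in\Pi_k}f_\pi,\qquad S=g+\sum_\pi f_\pi z_\pi .$$

**Table II. Rounding a plan system**

> Initialization: $f_\pi\leftarrow s_\pi$, $x_k\leftarrow0$, $g\leftarrow0$.
>
> While some user $k$ has $F_k>x_k/2$, *update* that user:
>
> 1. Let $F=F_k$ and $B=\sum_{\pi\in\Pi_k}f_\pi z_\pi$. Let $B[k]$ be the coordinate of $B$ at user $k$. Let $\mathcal G=\{\pi\in\Pi_k:\|y_\pi\|_p\le2B[k]/F\}$.
> 2. Set $x_k\leftarrow x_k+2F$. Set $f_\pi\leftarrow0$ for all $\pi\in\Pi_k$. Empty the list of user $k$.
> 3. For $i=1,\dots,R$:
>    - choose $\pi\in\mathcal G$ minimizing $\Phi\big(S+\frac{R-i}{2R}B+\frac{x_k}{\alpha}y_\pi\big)$, with $S$ at its current value;
>    - append $\pi$ to the list of user $k$;
>    - add $x_kc_\pi/\alpha$ to $g$, and add $x_kt_{\pi\pi'}/\alpha$ to every $f_{\pi'}$.
>
> Finally, select one plan from each list as in Step 4 below.

*Proof of Lemma 4.* Line 2 subtracts $B$ from $S$. Each pass through line 3 adds $x_ky_\pi/\alpha$ to $S$.

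*Step 1: a good distribution on $\mathcal G$.* Consider one update, and let $f$ and $S$ denote the values just before it. The new level satisfies $x_k<4F$. By (A3), $\sum_{\pi\in\Pi_k}f_\pi\|y_\pi\|_p\le B[k]$. By Markov's inequality, $\mathcal G$ has $f$-weight at least $F/2$.

Draw $\pi\in\mathcal G$ with probability proportional to $f_\pi$, and put $X=x_ky_\pi$. Since $y_\pi\le z_\pi$,
$$\mathbb E X\le8B,\qquad\text{and}\qquad \|x_ky_\pi\|_p\le8\|B\|_p\ \text{ for every }\pi\in\mathcal G. \tag{4}$$

*Step 2: an update never increases $\Phi(S)$.* For $a,b\ge0$ we have
$$(a+b)^p\le a^p+p\sqrt p\,a^{p-1}b+p\Big(\frac{3p}{\ln p}\Big)^pb^p. \tag{5}$$
To see this, start from $(a+b)^p\le a^p+pb(a+b)^{p-1}$, and put $\eta=\ln p/(2p)$. If $b\le\eta a$, then $(a+b)^{p-1}\le\sqrt p\,a^{p-1}$. Otherwise $a+b\le(1+1/\eta)b\le3pb/\ln p$.

Let $X_1,\dots,X_R$ be the vectors $x_ky_\pi$ chosen in line 3, and put
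$$U_i=S-B+\frac{R-i}{2R}B+\frac1\alpha\sum_{l\le i}X_l .$$
Then $U_0=S-B/2$, the new value of $S$ is $U_R$, and the $i$-th choice minimizes $\Phi(U_i)$.

Put $A=U_{i-1}-B/(2R)\ge0$, and let $A^{p-1}$ be the coordinatewise power. The minimum over $\mathcal G$ is at most the average under the distribution of Step 1. So (4) and (5) give
$$
\begin{aligned}
\Phi(U_i)&\le\mathbb E\,\Phi(A+X/\alpha)\\
&\le\Phi(A)+\frac{8p\sqrt p}{\alpha}\langle A^{p-1},B\rangle+p\Big(\frac{24p}{\alpha\ln p}\Big)^p\Phi(B)\\
&\le\Phi(A)+\frac p{2R}\langle A^{p-1},B\rangle+p\,8^{-p}\Phi(B)\\
&\le\Phi(U_{i-1})+p\,8^{-p}\Phi(B).
\end{aligned}
$$
The last line uses the convexity of $\Phi$. Now sum over $i$, and use $Rp\,8^{-p}\le2^{-p}$ and superadditivity:
$$\Phi(U_R)\le\Phi(S-B/2)+\Phi(B/2)\le\Phi(S).$$

Hence $\|S\|_p\le C$ after every update. Together with (4) and $B\le S$, this gives
$$g\le C\,\mathbf 1,\qquad x_k\|c_\pi\|_1\le8C\ \text{ for every }\pi\text{ in the list of }k. \tag{6}$$
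For the second bound, note that $c_\pi\le y_\pi$ has only one nonzero coordinate.

*Step 3: termination and interference.* By (A1), the loop cannot stop until every user has been updated. The first update gives $x_k\ge2$, and each later one more than doubles $x_k$. By (6), a user is updated at most $\log(8C/\min_\pi\|c_\pi\|_1)$ times. Each update increases the lengths of the numbers by a polynomial amount. So the loop takes polynomial time.

At all times, the total weight removed from $\Pi_j$ equals $x_j/2$. At termination the pending weight is at most $x_j/2$. So the total weight ever placed on $\Pi_j$ is at most $x_j$. This total includes the initial weight and the weight placed by the last update of every user. By (A1) and (A2),
$$x_j\ge1+\frac\beta\alpha\sum_k\ \sum_{\pi\text{ in the list of }k}x_kv_{\pi j}.$$
The first claim of the lemma therefore holds for *every* selection of one plan from each list.

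*Step 4: power.* We use the rounding theorem of Lenstra, Shmoys and Tardos [15]. Suppose that jobs are assigned fractionally to machines with loads at most $T$, and that every job-machine pair in the support has size at most $\tau$. Then an integral assignment within the support, with loads at most $T+\tau$, can be found in polynomial time.

Treat users as jobs and BSs as machines. Give each entry $\pi$ of the list of user $k$ the fraction $1/R$ and the size $x_k\|c_\pi\|_1$. If several entries use the same BS, move their fractions to the smallest one. The vector of fractional loads is at most $\alpha g/R$. By (6), we can take $T=\alpha C/R$ and $\tau=8C$. The resulting assignment gives the plans $\pi_k$. ∎

### E. Proof of Theorem 1

Let $h_{\min}=\min_k\max_n\|h_{nk}\|^2$ and $h_{\max}=\max_{n,k}\|h_{nk}\|^2$. Clearly $\gamma^*\le h_{\min}$. Serving each user from its strongest BS with a matched beamformer of power $1/K$ shows that $\gamma^*\ge h_{\min}/(K(1+h_{\max}))$. So a polynomially long list of powers of two contains a target $\gamma\in(\gamma^*/2,\gamma^*]$.

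We run the algorithms of Lemmas 2–4 and 1(b) for each target on the list. We abort any run that exceeds the stated bounds, and return the best feasible point found. For the correct target, (2) holds with
$$\frac1\lambda=\max\Big\{\frac\alpha\beta,\ 8\Big(\frac\alpha R+8\Big)N^{1/p}\Big\},$$
and the ratio is $O(1/\lambda)$.

For (i), take $\beta=1/8$ and $D=\lceil\log_4(8N)\rceil$. Let $p$ be the least integer with $p^p\ge N^4$. Then $N^{1/p}\le R$, so $1/\lambda\le8\alpha+64R=O(\alpha)$. Since $p=O(\log N/\log\log N)$, we get $\alpha=O(p/\log p)=O(\rho(N))$.

For (ii), take $p=D=\lceil1/\epsilon\rceil\ge2$ and $\beta=1/(8\lceil N^{1/p}\rceil)$. Then $(2\beta)^D\le1/(16N)$. Here $\alpha$ and $R$ are constants, so $1/\lambda=O(N^\epsilon)$. ∎

## IV. A Matching Lower Bound for DL SISO Networks

**Theorem 2.** Consider (P) with single-antenna BSs, unit noise powers and unit budgets.

(i) There is a constant $\delta>0$ such that no quasi-polynomial time algorithm has ratio $\delta\rho(N)$ for all large $N$, unless every problem in NP has a quasi-polynomial time algorithm.

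(ii) No polynomial time algorithm has a constant ratio, unless P = NP.

The proof amplifies the following congestion gap.

**Lemma 5.** Given a 3SAT formula of size $m$ and an integer $r\ge2$, one can construct a set $U$ of items, a set $\Sigma$ of labels and a set $\mathcal F$ of resources. Each pair $(u,a)\in U\times\Sigma$ *uses* a specified subset of $\mathcal F$. The size of the construction and the time to build it are $m^{O(\log r)}2^{O(r\log r)}$, and:

(a) if the formula is satisfiable, some labeling of the items uses every resource at most once;

(b) otherwise, every labeling uses some resource at least $r$ times.

*Proof.* See Appendix B. ∎

*Proof of Theorem 2.* Put $D=\lceil\log r\rceil$. For every sequence $\tau\in\mathcal F^d$ with $0\le d\le D$, create a *cluster* of depth $d$. It contains a user $(\tau,u)$ for each item $u$, and a BS $(\tau,u,a)$ for each item $u$ and label $a$. The nonzero channel coefficients are as follows.

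- BS $(\tau,u,a)$ has coefficient $r$ to user $(\tau,u)$. We call it one of that user's *own* BSs.
- If $d<D$ and $(u,a)$ uses the resource $\phi$, then BS $(\tau,u,a)$ has coefficient 1 to every user of the cluster $\tau\phi$.

Suppose the formula is satisfiable. Apply the labeling of Lemma 5(a) in every cluster, and serve each user from the corresponding own BS at power 1. Each user hears at most one active interferer, with gain 1. Hence
$$\gamma^*\ge r^2/2. \tag{7}$$

Suppose the formula is unsatisfiable, and consider a solution with minimum SINR $\gamma>1$. A user that is not served by an own BS has SINR at most 1. So every user is served by an own BS, and this defines a labeling in each cluster.

We claim that for each $d\le D$, some cluster of depth $d$ serves all its users with power at least
$$P_d=(\gamma/r^2)^{d+1}r^d .$$
For $d=0$ this follows from the noise alone. Let $\tau$ be such a cluster at depth $d<D$. By Lemma 5(b), at least $r$ of its active BSs use a common resource $\phi$. Every user of $\tau\phi$ then receives interference at least $rP_d$. It therefore needs power at least $\gamma rP_d/r^2=P_{d+1}$. This proves the claim.

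The budgets force $P_D\le1$, so $\gamma\le r^{1+1/(D+1)}\le2r$. Hence
$$\gamma^*\le2r. \tag{8}$$
By (7) and (8), an algorithm with ratio below $r/4$ decides satisfiability.

For constant $r$ the network has polynomial size, which proves (ii).

For (i), take $r=\lceil\log m\rceil$. The network has at most $(D+1)|\mathcal F|^D|U||\Sigma|\le2^{Ar\log^2r}$ BSs, for an absolute constant $A\ge1$, and no more users than BSs. Add BSs with zero channels until $N=2^{\lceil Ar\log^2r\rceil}$. Then $\log\log N\ge\log r$, so $\rho(N)\le2Ar$. With $\delta=1/(9A)$ we have $\delta\rho(N)<r/4$. Since $N=m^{O((\log\log m)^2)}$, a quasi-polynomial time algorithm with this ratio decides 3SAT in quasi-polynomial time. ∎

**Remark 2.** The max-min rate is $\log(1+\gamma^*)$. An SINR ratio $\kappa$ loses at most $\log\kappa$ bits, so Theorem 1(i) loses at most $\log\rho(N)+O(1)$ bits. The rates in (7) and (8) differ by at least $\log(r/6)\ge\log\rho(N)-O(1)$. Under the assumption of Theorem 2(i), this additive loss is therefore optimal up to a constant number of bits.

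## V. Networks with Multi-Antenna Users

Now let every BS have one antenna and every user two, with channels $h_{nk}\in\mathbb C^2$. Noise powers and budgets equal 1. In the uplink, user $k$ transmits with a beamformer $w_k$, where $\|w_k\|\le1$. In the downlink, it is served with power $P_k$ and applies a unit-norm receiver $w_k$. The SINRs are
$$
\mathrm{SINR}_k^{\rm UL}=\frac{|h_{a_kk}^Hw_k|^2}{1+\sum_{j\ne k}|h_{a_kj}^Hw_j|^2},\qquad
\mathrm{SINR}_k^{\rm DL}=\frac{P_k|h_{a_kk}^Hw_k|^2}{1+\sum_{j\ne k}P_j|h_{a_jk}^Hw_k|^2}.
$$

**Theorem 3.** For every fixed $\epsilon>0$, the max-min SINR of UL MISO networks and of DL SIMO networks is NP-hard to approximate within $2^{L^{1-\epsilon}}$. The same holds for UL and DL MIMO networks with one stream per user.

*Proof.* We reduce from 3-colorability. Let $G\ge2$ be an integer. Given a graph with $m$ vertices, build the following network.

- Each vertex $s$ gives a user $s$ and three BSs $(s,i)$, one for each color $i$. The channel between user $s$ and each of these BSs is $G(1,0)^T$.
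- Each edge $e=ss'$, with its ends in a fixed order, and each color $i$ give a user $(e,i)$ and a BS $(e,i)$. The channel between them is $G(1,1)^T$.
- User $(e,i)$ also has channel $G^2(1,0)^T$ to BS $(s,i)$ and channel $G^2(0,1)^T$ to BS $(s',i)$.

All other channels are zero.

Suppose the graph has a proper coloring. Serve user $s$ from the BS of its color, with $w=(1,0)^T$. Serve user $(e,i)$ from BS $(e,i)$, with $w=(0,1)^T$ if $s$ has color $i$, and with $w=(1,0)^T$ otherwise. Use unit powers. In both directions no served link sees any interference, so every SINR equals $G^2$.

Conversely, suppose a solution has minimum SINR $\gamma>2$. Two users sharing a single-antenna BS have SINRs whose product is at most 1. So no BS is shared. User $s$ is served by some BS $(s,i)$, and we give $s$ the color $i$.

Suppose both ends of an edge $e=ss'$ get color $i$. Then user $(e,i)$ must be served by BS $(e,i)$. Let $(\xi_1,\xi_2)^T$ be its vector $w$.

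In the uplink, $G^2|\xi_1+\xi_2|^2\ge\gamma$, so $\max_l|\xi_l|^2\ge\gamma/(4G^2)$. One of the BSs $(s,i)$ and $(s',i)$ then receives interference at least $G^2\gamma/4$, against a signal of at most $G^2$. Its user has SINR at most $4/\gamma<2$, a contradiction.

In the downlink, both of these BSs transmit with power at least $\gamma/G^2$. User $(e,i)$ receives interference at least $G^2\gamma$, against a signal of at most $2G^2$. Its SINR is at most $2/\gamma<1$, again a contradiction.

So the optimum is at least $G^2$ if the graph is 3-colorable, and at most 2 otherwise. Take $G=2^{m^b}$ for a constant $b$. Then $L\le m^{b+O(1)}$, and $G^2/2>2^{L^{1-\epsilon}}$ once $b$ is large enough. Adding antennas with zero channels gives the MIMO statements. ∎

## VI. Conclusions

Together with [1], these results classify max-min fair joint BS association and beamforming for every antenna configuration. With single-antenna users, the uplink can be solved exactly, and the downlink has approximation threshold $\Theta(\log N/(\log\log N)^2)$. With multi-antenna users, no useful ratio is attainable in polynomial time in either direction unless P = NP.

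The optimal downlink ratio is attained here only in quasi-polynomial time, and our polynomial time guarantee is $O(N^\epsilon)$. We have not determined whether quasi-polynomial time is necessary. The lower bounds use worst-case channels, so they do not exclude better ratios under geometric path loss models.

## Appendix A: Solving the Relaxation (R)

Here "poly" means polynomial in the size of (R) and in $p$. Every $\operatorname{tr}(Q_\pi)$ is at most the objective, because it contributes to a BS coordinate of $\sum_{|\pi'|=1}Z_{\pi'}$. We may therefore add the constraints $\operatorname{tr}(Q_\pi)\le8N$. The objective is $2^{\rm poly}$-Lipschitz, since each level of the recursion is a linear map followed by the addition of a norm.

Take the feasible point of value at most $4N^{1/p}$ constructed in Lemma 3, and add $\delta_dI$ to every $Q_\pi$ with $|\pi|=d$. Choose the numbers $\delta_d\ge2^{-\rm poly}$ so that $\delta_D$ is small and
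$$\delta_{d+1}h_{\min}/\gamma\ge2\beta\delta_dh_{\max}.$$
Every constraint then has slack at least $2^{-\rm poly}$, and the objective increases by at most $1/4$.

Thus the feasible set is bounded and contains a ball of radius $2^{-\rm poly}$ on which the objective is at most $4N^{1/p}+1/2$. The linear and semidefinite constraints have exact polynomial time separation. The objective can be evaluated to any precision. The ellipsoid method [20] therefore finds, in poly time, a rational feasible point of value at most $4N^{1/p}+1\le5N^{1/p}$. ∎

## Appendix B: Proof of Lemma 5

We use the following consequence of the PCP theorem [21] and parallel repetition [22]; see [23] for the construction. In time $m^{O(\log r)}$, the formula can be turned into a simple bipartite graph $(U,V,E)$, alphabets $\Sigma$ and $\Sigma'$, and a map $\psi_{uv}:\Sigma\to\Sigma'$ for each edge. The degrees and alphabet sizes are $r^{O(1)}$.

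A labeling $\ell$ of $U\cup V$ *satisfies* the edge $uv$ if $\psi_{uv}(\ell(u))=\ell(v)$. If the formula is satisfiable, some labeling satisfies all edges. Otherwise no labeling satisfies more than a fraction $1/r$ of them.

The items are the vertices of $U$. A resource is a tuple
$$\big(v;(u_1,b_1),\dots,(u_r,b_r)\big),$$
where $v\in V$, the $u_i$ are distinct neighbors of $v$, and the $b_i\in\Sigma'$ are distinct. The pair $(u,a)$ uses this resource if $u=u_i$ and $\psi_{uv}(a)=b_i$ for some $i$. There are at most $|V|\,r^{O(r)}$ resources.

If all edges are satisfied, all neighbors of $v$ project to the same label. Since the $b_i$ are distinct, each resource is used at most once. This proves (a).

For (b), suppose that a labeling of $U$ uses no resource $r$ times. Then the neighbors of each $v$ project to at most $r-1$ distinct labels. Give $v$ the most frequent of these labels. This satisfies at least a fraction $1/(r-1)>1/r$ of the edges, so the formula is satisfiable. ∎

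## References

[1] W. Liu, R. Sun, Z.-Q. Luo and J. Li, "Globally optimal joint uplink base station association and beamforming," arXiv:1512.04927, 2015.

[2] R. Sun, M. Hong and Z.-Q. Luo, "Joint downlink base station association and power control for max-min fairness: Computation and complexity," *IEEE J. Sel. Areas Commun.*, 2015; arXiv:1407.2791.

[3] R. D. Yates and C.-Y. Huang, "Integrated power control and base station assignment," *IEEE Trans. Veh. Technol.*, 1995.

[4] S. V. Hanly, "An algorithm for combined cell-site selection and power control to maximize cellular spread spectrum capacity," *IEEE J. Sel. Areas Commun.*, 1995.

[5] F. Rashid-Farrokhi, L. Tassiulas and K. J. R. Liu, "Joint optimal power control and beamforming in wireless networks using antenna arrays," *IEEE Trans. Commun.*, 1998.

[6] D. H. N. Nguyen, L. B. Le and T. Le-Ngoc, "Optimal dynamic point selection for power minimization in multiuser downlink CoMP," arXiv:1611.02336, 2016.

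[7] M. Xie and T.-M. Lok, "SINR balancing via base station association, beamforming and power control in downlink multicell MISO systems," *IEEE Trans. Wireless Commun.*, doi:10.1109/TWC.2017.2785400.

[8] K. Shen and W. Yu, "Distributed pricing-based user association for downlink heterogeneous cellular networks," arXiv:1407.4694, 2014.

[9] M. Razaviyayn, M. Hong and Z.-Q. Luo, "Linear transceiver design for a MIMO interfering broadcast channel achieving max-min fairness," arXiv:1208.6357, 2012.

[10] D. Chakrabarty, J. Chuzhoy and S. Khanna, "On allocating goods to maximize fairness," *Proc. FOCS*, 2009.

[11] M. Bateni, M. Charikar and V. Guruswami, "MaxMin allocation via degree lower-bounded arborescences," *Proc. STOC*, 2009.

[12] É. Bamas, S. Li and L. Rohwedder, "Randomized rounding over dynamic programs," arXiv:2511.03490, 2025.

[13] B. Awerbuch, Y. Azar, E. F. Grove, M.-Y. Kao, P. Krishnan and J. S. Vitter, "Load balancing in the $L_p$ norm," *Proc. FOCS*, 1995.

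[14] W. B. Johnson, G. Schechtman and J. Zinn, "Best constants in moment inequalities for linear combinations of independent and exchangeable random variables," *Ann. Probab.*, 1985.

[15] J. K. Lenstra, D. B. Shmoys and É. Tardos, "Approximation algorithms for scheduling unrelated parallel machines," *Math. Program.*, 1990.

[16] C. Chekuri and S. Khanna, "On multidimensional packing problems," *SIAM J. Comput.*, 2004.

[17] J. Chuzhoy, V. Guruswami, S. Khanna and K. Talwar, "Hardness of routing with congestion in directed graphs," *Proc. STOC*, 2007.

[18] S. Bhattacharya, P. Chalermsook, K. Mehlhorn and A. Neumann, "New approximability results for the robust k-median problem," arXiv:1309.4602, 2013.

[19] E. Halperin and R. Krauthgamer, "Polylogarithmic inapproximability," *Proc. STOC*, 2003.

[20] M. Grötschel, L. Lovász and A. Schrijver, *Geometric Algorithms and Combinatorial Optimization*, Springer, 1988.

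[21] S. Arora, C. Lund, R. Motwani, M. Sudan and M. Szegedy, "Proof verification and the hardness of approximation problems," *J. ACM*, 1998.

[22] R. Raz, "A parallel repetition theorem," *SIAM J. Comput.*, 1998.

[23] U. Feige, "A threshold of ln n for approximating set cover," *J. ACM*, 1998.
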